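\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\tor{\operatorname{Tor}}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\w{\mathfrak w}
\def\ZD{\mathcal Z}

\begin{document}
\title[Flat Algebras and Finite Presentation]
{Flat Algebras and Finite Presentation over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all finitely generated flat algebras over a commutative
ring $R$ are finitely presented if and only if, for each $s\in R$, all
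finitely generated flat $R_s$-modules are projective. This condition
depends only on the topological space $\spec(R)$, and it can be tested
on algebras with one generator. The result answers a question of
A.J. de Jong, whose one-variable case goes back to the 1972 papers of
J. Ohm and D.E. Rush and of W. Heinzer and J. Ohm. We also determine
the rings over which the Raynaud--Gruson theorem on the flat locus
holds.
\end{abstract}

\maketitle

\section*{Introduction}

All rings in this paper are commutative with identity. If $R$ is a
ring and $s\in R$, then $R_s$ denotes $R[1/s]$, and $\kappa(\p)$ is the
residue field at a prime ideal $\p$.

A finitely generated flat module or algebra is often finitely
presented, even when the base ring is far from Noetherian. For
modules this was studied, among others, by D. Lazard \cite{lazard}
(1967) and S.H. Cox \& R.L. Pendleton \cite{CP} (1970). For algebras
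the basic references are M. Nagata \cite{nagata1,nagata2} (1966, 1969),
W.V. Vasconcelos \cite{vasc} (1970), M. Raynaud \& L. Gruson \cite{RG}
(1971), J. Ohm \& D.E. Rush \cite{OR} (1972), W. Heinzer \& J. Ohm
\cite{HO} (1972) and S.H. Cox \& D.E. Rush \cite{CR} (1974).

For $n\geq 0$, a ring $R$ is called an \textit{$A(n)$ ring} if an ideal
$I$ of $R[X_1,\dots,X_n]$ is finitely generated whenever
$R[X_1,\dots,X_n]/I$ is flat over $R$. Clearly $A(n+1)$ implies $A(n)$.
The $A(0)$ rings are well understood: they are the rings over which
finitely generated flat modules are projective. Ohm and Rush observed
that $A(1)$ rings are $A(0)$ and asked about the converse. Heinzer and
Ohm gave a counterexample, which showed that the proposed condition
had to be strengthened, and they proved that rings with finitely many
minimal primes are $A(1)$. The problem for an arbitrary number of
variables was posed in the following form by A.J. de Jong \cite{dJ}
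(2010):

\medskip
\textit{For which rings $R$ is every flat $R$-algebra of finite type of
finite presentation?}
\medskip

Nagata had shown that valuation domains have this property. Raynaud
and Gruson proved it for all domains and, more generally, for rings
with finitely many weakly associated primes
(\cite[I, 3.4.6 and 3.4.7]{RG}; a prime is weakly associated if it is
minimal over the annihilator of an element). Over these rings they
obtained a stronger, pointwise statement: if a finitely generated
module over a finitely presented algebra is $R$-flat at one prime,
then it is $R$-flat and finitely presented in a neighborhood of that
prime. These finiteness hypotheses are sufficient but not necessary,
and we do not know of an earlier characterization of the rings with
either property.

In this paper we give both characterizations. We show that $R$ is
$A(n)$ for all $n$ if and only if it is $A(1)$, if and only if $R_s$ is
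$A(0)$ for each $s\in R$ (Theorem \ref{main}). So the condition
proposed by Ohm and Rush becomes the right one, in any number of
variables, once it is imposed on all principal localizations. In
topological terms, it says that each locally closed subset of
$\spec(R)$ which is stable under generization is open. We also show
that the pointwise statement of Raynaud and Gruson holds over $R$ if
and only if for each prime $\p$ there is $s\notin\p$ such that
$R_s\to R_\p$ is injective (Theorem \ref{main-local}).

In Section \ref{sec:pure} we introduce these two conditions and
express them in terms of prime ideals.

In Section \ref{sec:etale} we prove that both conditions pass from a
ring to its \'etale algebras (Theorems \ref{ascent} and
\ref{ascent-emb}). This is the main new step. A finiteness condition on
primes ascends easily along an \'etale map, since the fibers are
finite. Our conditions allow every nonempty open set to have infinitely
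many irreducible components, and we argue instead by counting the
points in the geometric fibers.

In Section \ref{sec:algebras} we combine these ascent theorems with the
d\'evissage method of Raynaud and Gruson to obtain the main results. We
close with some consequences and examples, including a reduced $A(1)$
ring such that the hypothesis of \cite[I, 3.4.6]{RG} fails on every
nonempty open subset of its spectrum (Example \ref{crosses}).

\section{Pure ideals and principal localizations}\label{sec:pure}

We begin by fixing some terminology on prime spectra. If
$\p\subseteq\q$ are prime ideals of $R$, then $\p$ is a
\textit{generization} of $\q$ and $\q$ is a \textit{specialization} of
$\p$. The sets $V(I)$ and $D(s)$ have their usual meaning. A subset of
$\spec(R)$ is \textit{constructible} if it is a finite Boolean
combination of quasi-compact open sets. The constructible sets are a
basis for the \textit{patch topology}. Unless otherwise stated,
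topological terms refer to the Zariski topology. We will use the
following standard facts.

\begin{itemize}
\item[(T1)] The patch topology is compact. The closure of a subset $E$
of $\spec(R)$ consists of the specializations of the points in the
patch closure of $E$. In particular, the closure of a quasi-compact
open set consists of the specializations of its points
(\cite[\S\,2]{hochster}).

\item[(T2)] A flat morphism which is locally of finite presentation is
open (\cite[2.4.6]{EGA}). This applies to \'etale and to smooth
morphisms.
\end{itemize}

An ideal $I$ of $R$ is \textit{pure} if $R/I$ is a flat $R$-module. So
$R$ is $A(0)$ exactly when its pure ideals are finitely generated. The
next result is well known (cf. \cite{lazard} and
\cite[Commutative Algebra, Section ``Pure ideals'']{stacks}).

\begin{proposition}\label{pure}
Let $R$ be a ring. The map $I\mapsto V(I)$ is a bijection from the pure
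ideals of $R$ onto the closed subsets of $\spec(R)$ which are stable
under generization. A pure ideal $I$ is finitely generated if and only
if $V(I)$ is open. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is $A(0)$.
\item[(ii)] Each finitely generated flat $R$-module is projective.
\item[(iii)] Each closed subset of $\spec(R)$ which is stable under
generization is open.
\end{enumerate}
\end{proposition}

By (iii), every local ring is $A(0)$, whatever its punctured spectrum
may be. Thus the condition says little about the open subsets of
$\spec(R)$.

\begin{definition}
A ring $R$ is \textit{strongly $A(0)$} if $R_s$ is $A(0)$ for each
$s\in R$.
\end{definition}

\begin{lemma}\label{topological}
A ring $R$ is strongly $A(0)$ if and only if each locally closed subset
of $\spec(R)$ which is stable under generization is open.
\end{lemma}

\begin{proof}
Let $R$ be strongly $A(0)$ and let $W$ be such a subset. Each point of
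$W$ has a neighborhood $D(s)$ in which $W\cap D(s)$ is closed. By
Proposition \ref{pure}, applied to $R_s$, the set $W\cap D(s)$ is open.
Hence $W$ is open.

Conversely, a closed subset of $D(s)$ which is stable under
generization in $D(s)$ is locally closed and stable under generization
in $\spec(R)$. So it is open, and $R_s$ is $A(0)$.
\end{proof}

The next proposition is the elementary half of our main theorem, and no
novelty is claimed for it (compare \cite{HO,CR}).

\begin{proposition}\label{necessary}
An $A(1)$ ring is strongly $A(0)$.
\end{proposition}

\begin{proof}
Let $R$ be $A(1)$, let $J$ be a pure ideal of $R_s=R[X]/(sX-1)$ and let
$I$ be its preimage in $R[X]$. Then $R[X]/I=R_s/J$ is flat over $R_s$,
hence over $R$. So $I$ is finitely generated, and so is $J$.
\end{proof}

We now introduce the condition which governs the pointwise problem.

\begin{definition}
A ring $R$ has the \textit{embedding property} if for each
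$\p\in\spec(R)$ there exists $s\in R\setminus\p$ such that the canonical
map $R_s\to R_\p$ is injective.
\end{definition}

We denote by $\ZD(R)$ the set of primes $\w$ of $R$ such that each
element of $\w R_\w$ is a zero divisor of $R_\w$.

\begin{lemma}\label{zerodivisors}
Let $R$ be a ring.
\begin{enumerate}
\item[(a)] Let $\p\in\spec(R)$ and $s\notin\p$. The map $R_s\to R_\p$ is
injective if and only if each prime in $\ZD(R)\cap D(s)$ is contained in
$\p$.
\item[(b)] If $A$ is a flat $R$-algebra, then each prime in $\ZD(A)$
contracts to a prime in $\ZD(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map is injective if and only if each $a\in R\setminus\p$ is a
regular element of $R_s$. Suppose that this holds and let
$\w\in\ZD(R)\cap D(s)$. Each $a\in R\setminus\p$ remains regular in
$R_\w$, so $a\notin\w$. Thus $\w\subseteq\p$.

Conversely, suppose that $ab=0$ with $a\in R\setminus\p$ and
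$0\neq b\in R_s$. Choose $\w\in D(s)$ such that $\w R_s$ is minimal over
the annihilator of $b$. Then $b$ is nonzero in $R_\w$ and it is killed by
a power of each element of $\w R_\w$. So $\w\in\ZD(R)\cap D(s)$, while
$a\in\w\setminus\p$.

(b) If the prime $\q$ of $A$ lies over $\w$, then $R_\w\to A_\q$ is flat
and local. So it sends a regular element of $\w R_\w$ to a regular element
of $\q A_\q$.
\end{proof}

\section{\'Etale extensions}\label{sec:etale}

In this section $A$ is an \'etale $R$-algebra and
$$\pi\colon X:=\spec(A)\longrightarrow Y:=\spec(R)$$
is the induced morphism. The fibers of $\pi$ are finite and discrete,
and the residue field extensions are finite and separable. For an
arbitrary subset $E$ of $X$ and $y\in Y$ we put
$$E_y:=E\cap\pi^{-1}(y),\qquad
d_E(y):=\sum_{x\in E_y}[\kappa(x):\kappa(y)].$$
Thus $d_E(y)$ is the number of points of the geometric fiber at $y$ which
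lie over $E$. Note that if $E\subseteq F$ and $d_E(y)\geq d_F(y)$, then
$E_y=F_y$. We write $\{d_E\geq k\}$ for the set of all $y\in Y$ such that
$d_E(y)\geq k$.

Parts (a) and (b) of the following lemma express the familiar
semicontinuity of the degree of a separated \'etale morphism (cf.
\cite[\S\,18.2]{EGA}).

\begin{lemma}\label{degree}
With the notation above:
\begin{enumerate}
\item[(a)] If $E$ is open, then $\{d_E\geq k\}$ is open for each
$k\geq0$. If $E$ is also quasi-compact, then so is $\{d_E\geq k\}$.
\item[(b)] The function $d_X$ is bounded.
\item[(c)] If $E$ is stable under generization and $y'$ is a generization
of $y$, then $d_E(y')\geq d_E(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $k\geq1$. Since $\pi$ is \'etale and affine, the
diagonal of $X\times_YX$ is open and closed. So the complement $X^{[k]}$
of the partial diagonals in the $k$-fold product
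$X\times_Y\dots\times_YX$ is an affine scheme, \'etale over $Y$. Let
$E^{[k]}$ be the set of points of $X^{[k]}$ whose $k$ projections all lie
in $E$. It is open, and it is quasi-compact if $E$ is. The points of its
geometric fiber at $y$ are the $k$-tuples of distinct points of the
geometric fiber of $E$ at $y$. Hence the image of $E^{[k]}$ in $Y$ is
$\{d_E\geq k\}$, and we conclude by (T2).

(b) By (a), the sets $\{d_X\geq k\}$ form a decreasing sequence of
constructible sets. Their intersection is empty, so one of them is empty
by (T1).

(c) Let $O$ be the open set obtained by removing from $X$ the closures of
the finitely many points of $X_{y'}\setminus E$. Since $E$ is stable under
generization, $E\subseteq O$, and so $O_{y'}=E_{y'}$. The open set
$\{d_O\geq d_O(y)\}$ contains $y$, hence it contains $y'$. Therefore
$$d_E(y')=d_O(y')\geq d_O(y)\geq d_E(y).$$
\end{proof}

\begin{theorem}\label{ascent}
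An \'etale algebra over a strongly $A(0)$ ring is strongly $A(0)$.
\end{theorem}

\begin{proof}
Let $R$ be strongly $A(0)$. The principal localizations of $A$ are again
\'etale over $R$, so it suffices to prove that $A$ is $A(0)$. Let
$Z\subseteq X$ be closed and stable under generization. Its complement
$C:=X\setminus Z$ is open and stable under specialization. We have to show
that $Z$ is open.

The sets $U_k:=\{d_X\geq k\}$ are open and quasi-compact, they are empty
for large $k$, and $\pi^{-1}(U_1)=X$. We prove by descending induction on
$k\geq1$ that $Z\cap\pi^{-1}(U_k)$ is open. So put $U:=U_{k+1}$, assume
that $Z\cap\pi^{-1}(U)$ is open, and fix $y\in Y$ with $d_X(y)=k$. It is
enough to find an open set which contains $Z_y$ and is contained in $Z$.

By the inductive hypothesis, $C\cap\pi^{-1}(U)$ is closed in the
quasi-compact space $\pi^{-1}(U)$, so it is quasi-compact. Since $C_y$ is
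finite and $C$ is open, there is a quasi-compact open set $Q$ such that
$$(C\cap\pi^{-1}(U))\cup C_y\subseteq Q\subseteq C.$$
By (T1), the closure $\overline Q$ is still contained in $C$. Put
$O:=X\setminus\overline Q$. Then $O$ is open, $Z\subseteq O$,
$O\cap Q=\emptyset$, and
\begin{equation}\label{eq:agree}
O_v=Z_v\quad\text{for each } v\in U\cup\{y\}.
\end{equation}

Let $m:=d_Z(y)$. We have $d_O(y)=m$ and $d_Q(y)=d_C(y)=k-m$. By Lemma
\ref{degree}(a),
$$V:=\{d_O\geq m\}\cap\{d_Q\geq k-m\}$$
is an open neighborhood of $y$. If $v\in V\setminus U$, then
$k\geq d_X(v)\geq d_O(v)+d_Q(v)\geq k$. Hence
\begin{equation}\label{eq:constant}
d_O(v)=m\quad\text{for each } v\in V\setminus U.
\end{equation}

Now consider
$$W:=\{v\in V\mid O_v=Z_v\}=V\setminus\pi(O\cap C).$$
This set is closed in $V$ by (T2), and it contains $y$ by
\eqref{eq:agree}. We claim that it is stable under generization. Let
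$v\in W$ and let $v'$ be a generization of $v$. Then $v'\in V$. If
$v'\in U$, then $v'\in W$ by \eqref{eq:agree}. If $v'\notin U$, then Lemma
\ref{degree}(c) and \eqref{eq:constant} give
$$d_Z(v')\geq d_Z(v)=d_O(v)\geq m=d_O(v').$$
Since $Z\subseteq O$, it follows that $Z_{v'}=O_{v'}$, and the claim is
proved.

By Lemma \ref{topological}, $W$ is open. Thus $O\cap\pi^{-1}(W)$ is an open
set which contains $Z_y$ and is contained in $Z$.
\end{proof}

The functions $d_E$ also give the corresponding result for the embedding
property.

\begin{theorem}\label{ascent-emb}
If $R$ has the embedding property, then so does each \'etale $R$-algebra.
\end{theorem}

\begin{proof}
Fix $x\in X$ and let $E$ be the set of points of $\ZD(A)$ which are not
generizations of $x$. By Lemma \ref{zerodivisors}(a), we have to show that
$x$ is not in the closure of $E$. Suppose that it is. By (T1), some
generization $x_0$ of $x$ lies in the patch closure of $E$. Put
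$y_0:=\pi(x_0)$.

Choose a principal open subset $O$ of $X$ such that $O_{y_0}=\{x_0\}$. By
hypothesis and Lemma \ref{zerodivisors}(a), there is a neighborhood $D(s)$
of $y_0$ such that all points of $\ZD(R)\cap D(s)$ are generizations of
$y_0$. By Lemma \ref{degree}(a), the set
$$T:=\{y\in D(s)\mid d_O(y)=d_O(y_0)\}$$
is constructible. So $O\cap\pi^{-1}(T)$ is a patch neighborhood of $x_0$,
and it contains a point $w$ of $E$. By Lemma \ref{zerodivisors}(b), the
point $y:=\pi(w)$ belongs to $\ZD(R)\cap D(s)$, so it is a generization of
$y_0$.

Let $G$ be the set of generizations of $x_0$. Then $G\subseteq O$ and
$G_{y_0}=O_{y_0}$. By Lemma \ref{degree}(c),
$$d_G(y)\geq d_G(y_0)=d_O(y_0)=d_O(y).$$
Hence $G_y=O_y$, and $w\in G$. But then $w$ is a generization of $x$, which
contradicts $w\in E$.
\end{proof}

\section{Finitely generated flat algebras}\label{sec:algebras}

We need two theorems of Raynaud and Gruson. Let $S$ be a finitely
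presented $R$-algebra, $M$ a finitely generated $S$-module, and $\q$ a prime
of $S$ lying over $\p\in\spec(R)$. If $M_\q\neq0$, we denote by
$\dim_\q(M/R)$ the dimension at $\q$ of the closed subset
$\supp(M\otimes_R\kappa(\p))$ of the fiber $\spec(S\otimes_R\kappa(\p))$. If
$M_\q=0$, we put $\dim_\q(M/R):=-1$.

The first theorem describes $M$ locally in the \'etale topology
(\cite[I, \S\S\,1.1--1.2]{RG}; see also \cite[More on Flatness, Section
``The local structure of a finite type module'']{stacks}).

\begin{theorem}[Raynaud--Gruson]\label{devissage}
With the notation above, assume that $n:=\dim_\q(M/R)\geq0$. Then there
exist a commutative diagram of rings
$$
\begin{CD}
S @>>> S' @>>> S'/J\\
@AAA @AAA @AAA\\
R @>>> R' @>>> B
\end{CD}
$$
and a prime $\q'\supseteq J$ of $S'$ lying over $\q$, such that:
\begin{enumerate}
\item[(a)] $R\to R'$ and $S\to S'$ are \'etale;
\item[(b)] $J$ is a finitely generated ideal of $S'$ which annihilates
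$M\otimes_SS'$;
\item[(c)] $B$ is smooth over $R'$, with geometrically integral fibers of
dimension $n$;
\item[(d)] $B\to S'/J$ is finite, and $\q'/J$ is the only prime of $S'/J$
lying over its contraction to $B$.
\end{enumerate}
\end{theorem}

The second one is \cite[I, Proposition 3.3.1]{RG}.

\begin{theorem}[Raynaud--Gruson]\label{projective}
A smooth $R$-algebra with geometrically integral fibers is projective as an
$R$-module.
\end{theorem}

Let $B$ be such an $R$-algebra and let $\p\in\spec(R)$. By flatness, $B/\p B$
embeds in the domain $B\otimes_R\kappa(\p)$. So $\p B$ is a prime ideal lying
over $\p$, and $\kappa(\p B)=B_{\p B}/\p B_{\p B}$ is the quotient field of
$B\otimes_R\kappa(\p)$. For each $b\in B$, the set
$$\Omega_b:=\{\p\in\spec(R)\mid b\notin\p B\}$$
is the image of $D(b)$ in $\spec(R)$, so it is open by (T2).

A map of $R$-modules is \textit{universally injective} if it remains
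injective after tensoring with any $R$-module. The next lemma is also taken
from the method of \cite[I, \S\,3]{RG}; we include its short proof.

\begin{lemma}\label{univ}
Let $B$ be a smooth $R$-algebra with geometrically integral fibers,
$\alpha\colon B^r\to N$ a map of $B$-modules and $\p\in\spec(R)$. Assume that
$N_{\p B}$ is flat over $R$ and that $\alpha\otimes_B\kappa(\p B)$ is
injective. Then $\alpha_\p\colon B_\p^r\to N_\p$ is a universally injective
map of $R$-modules.
\end{lemma}

\begin{proof}
It suffices to prove that the composite map $u\colon B_\p^r\to N_{\p B}$ is
universally injective over $R_\p$. Modulo $\p$, this map is
$$(B\otimes_R\kappa(\p))^r\subseteq\kappa(\p B)^r\longrightarrow
N\otimes_B\kappa(\p B),$$
which is injective. By Theorem \ref{projective} and Kaplansky's theorem,
$B_\p^r$ is a free $R_\p$-module. So it is a directed union of free direct
summands $P$ of finite rank, and it is enough to consider the restriction of
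$u$ to each $P$. By Lazard's theorem, $N_{\p B}$ is a direct limit of free
$R_\p$-modules $F_\lambda$ of finite rank. Then $u|_P$ is the direct limit of
maps $P\to F_\lambda$, defined for large $\lambda$. These maps are injective
modulo $\p$, so they split. Hence $u|_P$ is universally injective.
\end{proof}

The two conditions of Section \ref{sec:pure} allow us to pass from $R_\p$ to
a neighborhood of $\p$.

\begin{proposition}\label{spread}
Let $B$ be a smooth $R$-algebra with geometrically integral fibers, $N$ a
finitely generated $B$-module, and $\n$ a prime of $B$ lying over $\p$. Let
$\alpha\colon B^r\to N$ be a $B$-linear map such that
$\alpha\otimes_B\kappa(\p B)$ is bijective, and let $L$ be its cokernel.
\begin{enumerate}
\item[(a)] If $R$ is strongly $A(0)$ and $N$ is $R$-flat, then there is
$s\in R\setminus\p$ such that $\alpha_s$ is injective and $L_s$ is $R$-flat.
\item[(b)] If $R$ has the embedding property and $N_\n$ is $R$-flat, then
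there is $s\in R\setminus\p$ such that $\alpha_s$ is injective, and $L_\n$ is
$R$-flat.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the kernel of $\alpha$.

(a) By Nakayama's lemma, $L_{\p B}=0$. So $gL=0$ for some
$g\in B\setminus\p B$. Put
$$W:=\{\w\in\Omega_g\mid K\subseteq\w B^r\}.$$
This set is obtained by removing from $\Omega_g$ the open sets $\Omega_b$,
where $b$ runs through the coordinates of the elements of $K$. So $W$ is
locally closed.

For $\w\in\Omega_g$ we have $N_{\w B}=(B^r/K)_{\w B}$. Hence $\w\in W$ if and
only if $\alpha\otimes_B\kappa(\w B)$ is injective. In particular $\p\in W$.
Moreover, by Lemma \ref{univ}, $\alpha_\w$ is universally injective for each
$\w\in W$, and so $K_\w=0$. If $\w'$ is a generization of such a $\w$, then
$\w'\in\Omega_g$ and $K_{\w'}=0$. Since $\w'B$ is a prime lying over $\w'$, it
follows that $K\subseteq\w'B^r$. Thus $W$ is stable under generization.

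By Lemma \ref{topological}, there is $s\in R$ with $\p\in D(s)\subseteq W$. The
map $\alpha_s$ is universally injective, because so are its localizations at
all primes in $D(s)$. Since $N_s$ is flat, $\tor_1^R(L_s,H)=0$ for each
$R$-module $H$.

(b) The module $N_{\p B}$ is a localization of $N_\n$, so it is $R$-flat. By
Lemma \ref{univ}, $\alpha_\p$ is universally injective, and in particular
$K_\p=0$. Choose $s\notin\p$ such that $R_s\to R_\p$ is injective. Since $B$ is
flat, $B_s^r\to B_\p^r$ is injective, whence $K_s=0$.

For each $R$-module $H$, the map $\alpha_\n\otimes_RH$ is a localization of the
injective $B$-linear map $\alpha_\p\otimes_RH$, so it is injective. Since $N_\n$
is flat, $\tor_1^R(L_\n,H)=0$.
\end{proof}

We can now carry out the induction of Raynaud and Gruson under our hypotheses.
At each step the base ring is replaced by an \'etale extension, and this is
where Section \ref{sec:etale} is needed.

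\begin{proposition}\label{induction}
Let $S$ be a finitely generated $R$-algebra, $M$ a finitely generated
$S$-module and $\q\in\spec(S)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $R$ is strongly $A(0)$ and $M$ is $R$-flat;
\item[(b)] $R$ has the embedding property and $M_\q$ is $R$-flat.
\end{enumerate}
Then there is $g\in S\setminus\q$ such that $M_g$ is flat over $R$ and finitely
presented over $S_g$.
\end{proposition}

\begin{proof}
Write $S$ as a quotient of a polynomial ring in finitely many variables. The
conclusion for $M$ as a module over this polynomial ring implies the conclusion
over $S$. So it is enough to treat finitely presented algebras $S$. We argue by
induction on $n:=\dim_\q(M/R)$, for all base rings at once. If $n=-1$, then
$M_g=0$ for some $g\notin\q$.

Let $n\geq0$ and apply Theorem \ref{devissage}. Put $M':=M\otimes_SS'$ and
$T:=S'/J$. Let $\n$ and $\p'$ be the contractions of $\q'/J$ to $B$ and to $R'$,
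and let $N$ denote $M'$ regarded as a $B$-module. Then $N$ is finitely generated.
By Theorem \ref{devissage}(d), the ring $T\otimes_BB_\n$ is local and equal to
$T_{\q'/J}$. Therefore $N_\n=M'_{\q'}$.

We first check that the hypotheses carry over to $R'$ and $N$. By Theorems
\ref{ascent} and \ref{ascent-emb}, the ring $R'$ is strongly $A(0)$ in case (a)
and has the embedding property in case (b). Since $S'$ is flat over $S$, the
module $N$ is $R$-flat in case (a), and
$N_\n=M_\q\otimes_{S_\q}S'_{\q'}$ is $R$-flat in case (b). Now, an $R'$-module
$F$ is flat over $R'$ if and only if it is flat over $R$. Indeed, $R'$ is flat
both over $R$ and over $R'\otimes_RR'$, and for each $R'$-module $H$ we have
$$F\otimes_{R'}H=(F\otimes_RH)\otimes_{R'\otimes_RR'}R'.$$
So $N$ in case (a), and $N_\n$ in case (b), is flat over $R'$.

Choose elements of $N$ whose images form a basis of
$N\otimes_B\kappa(\p'B)$. They define a map $\alpha\colon B^r\to N$, with
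cokernel $L$. By Proposition \ref{spread}, there is $s\in R'\setminus\p'$ such
that
\begin{equation}\label{eq:sequence}
0\longrightarrow B_s^r\longrightarrow N_s\longrightarrow L_s\longrightarrow0
\end{equation}
is exact, and such that $L_s$ in case (a), or $L_\n$ in case (b), is flat over
$R'$. The fiber $\spec(B\otimes_{R'}\kappa(\p'))$ is irreducible of dimension
$n$, and its generic point is not in the support of $L$. Hence
$\dim_{\n B_s}(L_s/R')<n$. By the inductive hypothesis, there is a multiple
$h\in B\setminus\n$ of $s$ such that $L_h$ is flat over $R'$ and finitely
presented over $B_h$. By \eqref{eq:sequence}, $N_h$ has the same two
properties. In particular, it is flat over $R$.

It remains to return to $S$. The $T_h$-module $T_h\otimes_{B_h}N_h$ is finitely
presented and maps onto $N_h$. The kernel is generated by the elements
$t_i\otimes z_j-1\otimes t_iz_j$, where the $t_i$ and the $z_j$ are finite sets
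of generators of $T_h$ and $N_h$ as $B_h$-modules. So $N_h$ is finitely
presented over $T_h$. Let $h'\in S'$ lift the image of $h$ in $T$. Then
$h'\notin\q'$ and $M'_{h'}=N_h$. Since $J$ is finitely generated, $M'_{h'}$ is
finitely presented over $S'_{h'}$.

By (T2), the image of $D(h')$ in $\spec(S)$ contains a neighborhood $D(g)$ of
$\q$. The map $S_g\to S'_{gh'}$ is faithfully flat, and
$$M_g\otimes_{S_g}S'_{gh'}=M'_{gh'}$$
is flat over $R$ and finitely presented over $S'_{gh'}$. By faithfully flat
descent, $M_g$ is flat over $R$ and finitely presented over $S_g$.
\end{proof}

The following theorem answers the question stated in the Introduction.

\begin{theorem}\label{main}
For a ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] Each finitely generated flat $R$-algebra is finitely presented, that
is, $R$ is $A(n)$ for all $n$.
\item[(ii)] $R$ is $A(1)$.
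\item[(iii)] For each $s\in R$, all finitely generated flat $R_s$-modules are
projective.
\item[(iv)] Each locally closed subset of $\spec(R)$ which is stable under
generization is open.
\item[(v)] For each finitely generated $R$-algebra $S$, each finitely generated
$S$-module which is flat over $R$ is finitely presented over $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pure} and Lemma \ref{topological}, both (iii) and (iv) say
that $R$ is strongly $A(0)$.

(i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Proposition
\ref{necessary}.

(iii)$\Rightarrow$(v) follows from Proposition \ref{induction}(a), since finite
presentation of a module can be checked on a cover of $\spec(S)$ by principal
open sets.

(v)$\Rightarrow$(i) Let $S:=R[X_1,\dots,X_n]$ and suppose that $S/I$ is $R$-flat.
Then $S/I$ is a finitely presented $S$-module, so $I$ is finitely generated.
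\end{proof}

If $M$ is a module over an $R$-algebra $S$, its \textit{flat locus} is the set of
primes $\q$ of $S$ such that $M_\q$ is flat over $R$. Condition (ii) below is the
conclusion of \cite[I, Th\'eor\`eme 3.4.6]{RG}, so the next result gives the
exact range of validity of that theorem.

\begin{theorem}\label{main-local}
For a ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ has the embedding property.
\item[(ii)] If $S$ is a finitely generated $R$-algebra, $M$ is a finitely
generated $S$-module and $\q$ is in the flat locus of $M$, then there is
$g\in S\setminus\q$ such that $M_g$ is flat over $R$ and finitely presented over
$S_g$.
\item[(iii)] $R$ is $A(1)$ and each cyclic $R$-module has open flat locus in
$\spec(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Proposition \ref{induction}(b).

(ii)$\Rightarrow$(iii) Apply (ii) to the cyclic modules over $S=R[X]$ and over
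$S=R$.

(iii)$\Rightarrow$(i) Let $\p\in\spec(R)$ and let $I$ be the kernel of
$R\to R_\p$. Then $I_\p=0$, so $\p$ is in the flat locus of $R/I$. Hence there is
$s\notin\p$ such that $I_s$ is a pure ideal of $R_s$. By Proposition
\ref{necessary}, $I_s$ is finitely generated. Since $I_\p=0$, we get $I_{st}=0$
for some $t\notin\p$. But $I_{st}$ is the kernel of $R_{st}\to R_\p$.
\end{proof}

Theorem \ref{main} extends at once to schemes.

\begin{corollary}\label{schemes}
Let $Y$ be a scheme. All flat morphisms to $Y$ which are locally of finite type
are locally of finite presentation if and only if each locally closed subset of
$Y$ which is stable under generization is open. In particular, this property
depends only on the topological space underlying $Y$.
\end{corollary}

\begin{proof}
Each of the two conditions holds for $Y$ if and only if it holds for all affine
open subsets of $Y$. So the statement follows from (i)$\Leftrightarrow$(iv) of
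Theorem \ref{main}.
\end{proof}

The criterion is easy to check in practice. In the next corollary, the case
$n=1$ of (a) is the theorem of Heinzer and Ohm mentioned in the Introduction, and
for reduced rings (a) is contained in \cite[I, 3.4.6]{RG} (compare also
\cite{CR}).

\begin{corollary}
Let $R$ be a ring and let $n\geq1$.
\begin{enumerate}
\item[(a)] If $R$ has finitely many minimal primes, then $R$ is $A(n)$.
\item[(b)] If $(R,\m)$ is local and one-dimensional, then $R$ is $A(n)$ if and
only if each element of $\m$ belongs to all but finitely many minimal primes.
\item[(c)] If $R$ is $A(n)$, then so is each finitely generated flat $R$-algebra.
In particular, $R[X]$ is $A(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, a ring is $A(n)$ if and only if it is strongly $A(0)$.

(a) Let $Z$ be a closed subset of $D(s)$ which is stable under generization. An
irreducible component of $D(s)$ which meets $Z$ is contained in $Z$. So
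$D(s)\setminus Z$ is a finite union of irreducible components of $D(s)$, and $Z$
is open.

(b) If $s$ is a unit, then $R_s=R$ is local, hence $A(0)$. If $s\in\m$, then
$D(s)$ consists of minimal primes, so each of its points is closed in $D(s)$ and
stable under generization. Thus $R_s$ is $A(0)$ if and only if $D(s)$ is discrete.
By quasi-compactness, this means that $D(s)$ is finite.

(c) Let $S$ be a finitely generated flat $R$-algebra and $T$ a finitely generated
flat $S$-algebra. By Theorem \ref{main}, $T$ is finitely presented over $R$. Since
$S$ is finitely generated over $R$, it follows that $T$ is finitely presented over
$S$.
\end{proof}

The next two examples show that Theorems \ref{main} and \ref{main-local} cover
rings which are out of reach of the finiteness hypotheses in \cite{HO} and
\cite{RG}. In both of them $k$ is a field.

\begin{example}\label{crosses}
\textbf{A reduced $A(1)$ ring in which each nonempty open set contains uncountably
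many minimal primes.}

Let
$$R:=k[x_1,y_1,x_2,y_2,\dots]/(x_1y_1,x_2y_2,\dots),$$
and let $R^{(m)}$ be the Noetherian subalgebra generated by the first $m$ pairs of
variables. Fix $s\in R$ and choose $m$ such that $s\in R^{(m)}$. Give degree $0$ to
the first $m$ pairs of variables and degree $1$ to all the others. Then $R_s$ is
graded, and its part of degree $0$ is $R^{(m)}_s$. The inclusion of this part and
the projection onto it induce continuous maps
$$\rho\colon\spec(R_s)\to\spec(R^{(m)}_s),\qquad
\sigma\colon\spec(R^{(m)}_s)\to\spec(R_s).$$

Let $Z\subseteq\spec(R_s)$ be closed and stable under generization, and let
$\p\in\spec(R_s)$. A minimal prime contained in $\p$ is homogeneous, so it is also
contained in $\sigma(\rho(\p))$. Hence $\p\in Z$ if and only if
$\sigma(\rho(\p))\in Z$, that is, $Z=\rho^{-1}(\sigma^{-1}(Z))$. The set
$\sigma^{-1}(Z)$ is closed and stable under generization in the spectrum of a
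Noetherian ring, so it is open. Therefore $Z$ is open, and $R$ is strongly $A(0)$.
By Theorem \ref{main}, all finitely generated flat $R$-algebras are finitely
presented.

The ring $R$ is reduced, and its minimal primes are the ideals generated by one
variable from each pair. Whether such a prime contains $s\in R^{(m)}$ depends only
on the first $m$ choices. So $D(s)$ contains uncountably many minimal primes for
each $s\neq0$. In particular, $R$ does not have the embedding property: if $\p$ is
minimal and $s\notin\p$, then $R_\p$ is a field and $R_s$ is not a domain.
\end{example}

\begin{example}
\textbf{A ring with the embedding property and infinitely many minimal primes.}

Let $R:=k[x_1,x_2,\dots]/(x_ix_j\mid i\neq j)$ and $\m:=(x_1,x_2,\dots)$. This ring
is reduced, and its minimal primes are the ideals $(x_j\mid j\neq i)$, for
$i\geq1$. They are all contained in $\m$, so $R\to R_\m$ is injective. A prime
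$\p\neq\m$ omits some $x_i$, and the domain $R_{x_i}=k[x_i,x_i^{-1}]$ embeds in
$R_\p$. Thus $R$ satisfies the conditions of Theorem \ref{main-local}, although
each neighborhood of $\m$ contains infinitely many weakly associated primes.
\end{example}

\begin{remark}
(1) The principal localizations in Theorem \ref{main}(iii) cannot be replaced by
arbitrary localizations. In Example \ref{crosses} the elements $x_i+y_i$ are
regular, and the idempotents $x_i/(x_i+y_i)$ generate a pure ideal of the total
quotient ring which is not finitely generated.

(2) Openness of flat loci alone does not imply the conditions of Theorem
\ref{main-local}. Over an infinite product of fields all modules are flat, but such
a ring is not even $A(0)$.
\end{remark}

The last remark leaves the following problem, which our results settle only for
$A(1)$ rings.

\begin{question}
For which rings $R$ does each finitely generated module over a finitely generated
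$R$-algebra have an open flat locus?
\end{question}

\begin{thebibliography}{99}

\bibitem{CP} {\sc S.H. Cox and R.L. Pendleton}, {\em Rings for which certain flat
modules are projective}, Trans. Amer. Math. Soc. {\bf 150} (1970), 139--156.

\bibitem{CR} {\sc S.H. Cox and D.E. Rush}, {\em Finiteness in flat modules and
algebras}, J. Algebra {\bf 32} (1974), 44--50.

\bibitem{EGA} {\sc A. Grothendieck and J. Dieudonn\'e}, {\em \'El\'ements de
g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES {\bf 20} (1964), {\bf 24} (1965),
{\bf 28} (1966), {\bf 32} (1967).

\bibitem{HO} {\sc W. Heinzer and J. Ohm}, {\em The finiteness of $I$ when $R[X]/I$ is
$R$-flat. II}, Proc. Amer. Math. Soc. {\bf 35} (1972), 1--8.

\bibitem{hochster} {\sc M. Hochster}, {\em Prime ideal structure in commutative
rings}, Trans. Amer. Math. Soc. {\bf 142} (1969), 43--60.

\bibitem{dJ} {\sc A.J. de Jong}, {\em Flat finite type ring extensions}, Stacks
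Project Blog, August 2010,
\texttt{https://www.math.columbia.edu/\~{}dejong/wordpress/?p=753}.

\bibitem{lazard} {\sc D. Lazard}, {\em Disconnexit\'es des spectres d'anneaux et des
pr\'esch\'emas}, Bull. Soc. Math. France {\bf 95} (1967), 95--108.

\bibitem{nagata1} {\sc M. Nagata}, {\em Finitely generated rings over a valuation
ring}, J. Math. Kyoto Univ. {\bf 5} (1966), 163--169.

\bibitem{nagata2} {\sc M. Nagata}, {\em Flatness of an extension of a commutative
ring}, J. Math. Kyoto Univ. {\bf 9} (1969), 439--448.

\bibitem{OR} {\sc J. Ohm and D.E. Rush}, {\em The finiteness of $I$ when $R[X]/I$ is
flat}, Trans. Amer. Math. Soc. {\bf 171} (1972), 377--408; announced in Bull. Amer.
Math. Soc. {\bf 77} (1971), 793--796.

\bibitem{RG} {\sc M. Raynaud and L. Gruson}, {\em Crit\`eres de platitude et de
projectivit\'e. Techniques de ``platification'' d'un module}, Invent. Math. {\bf 13}
(1971), 1--89.

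\bibitem{stacks} {\sc The Stacks Project Authors}, {\em The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\bibitem{vasc} {\sc W.V. Vasconcelos}, {\em Simple flat extensions}, J. Algebra
{\bf 16} (1970), 105--107.

\end{thebibliography}
\end{document}
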